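\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[unicode]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\N}{\mathbb{N}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\calF}{\mathcal{F}}
\newcommand*{\Csm}{C_{\mathrm{sm}}}

\title[A short proof of the $A_1$ Fefferman--Stein inequality]{A short proof of the\\ $A_{1}$ Fefferman--Stein inequality\\ for martingales in uniformly smooth spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
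We give a short, self-contained proof of the inequality $\E(f^{*}w) \leq 10\Csm \E(S_{p}f \cdot w^{*})$ for martingales in a $(p,\Csm)$-smooth Banach space and arbitrary weights $w$.
Zorin-Kranich proved it with $84p'$ in place of $10$, and conjectured that the dependence on $p$ can be removed.
Our proof uses the Bellman function $m+\abs{x}^{2}/m$ for $w=1$, and then inserts the weight by summation by parts, at no cost in the constant.
\end{abstract}
\maketitle

\section{Introduction}
Let $p\in[1,2]$.
Recall that \emph{$(p,\Csm)$-smoothness} of a Banach space $(X,\abs{\cdot})$ means that
\begin{equation}
\label{eq:smooth}
\frac{\abs{x+d}^{p}+\abs{x-d}^{p}}{2} \leq \abs{x}^{p} + \Csm^{p}\abs{d}^{p},
\qquad x,d\in X.
\end{equation}
We exclude the trivial space $X=\{0\}$, so that the choice $x=0$ gives $\Csm\geq 1$.

For an $X$-valued process $(f_{n})_{n\in\N}$ on a filtered probability space $(\Omega,(\calF_{n})_{n\in\N})$, and a \emph{weight}, that is, a measurable function $w:\Omega\to\R_{\geq 0}$, we write
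\[
f^{*} = \sup_{n\geq 0}\abs{f_{n}},
\qquad
S_{p}f = \Bigl(\sum_{n\geq 0}\abs{f_{n}-f_{n-1}}^{p}\Bigr)^{1/p},
\qquad
w^{*} = \sup_{n\geq 0}\E(w|\calF_{n}).
\]
Here and below, all processes are set to $0$ at time $-1$, and $0\cdot\infty=0$.
The purpose of this note is to prove the following estimate.

\begin{theorem}
\label{thm:main}
Suppose that $X$ is $(p,\Csm)$-smooth for some $p\in[1,2]$.
Every $X$-valued martingale $f$ and every weight $w$ satisfy
\begin{equation}
\label{eq:main}
\E(f^{*}w) \leq 10\,\Csm\, \E(S_{p}f\cdot w^{*}).
\end{equation}
\end{theorem}

Up to the value of the constant, the history of \eqref{eq:main} is as follows.
\begin{enumerate}
\item For $X=\R$, $p=2$, and $w=1$, it is due to Davis \cite{Dav70}.
For $w=1$ and general $X$, it is a part of the theory of martingale type, see \cite[Theorem 10.60]{Pis16}.
\item For $X=\R$, $p=2$, and general $w$, it was proved by Os\k{e}kowski \cite{Ose17}, with the constant $16(\sqrt{2}+1)$.
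The pairing of $w$ with $w^{*}$ originates in \cite{FS71}.
\item For general $X$ and $w$, it is the main theorem of Zorin-Kranich \cite{Zor21}, where $p\in(1,2]$ and the constant is $84p'\Csm$, with $p'=p/(p-1)$.
\end{enumerate}
Thus Theorem~\ref{thm:main} contains \cite[Theorem 1.1]{Zor21}.
It also confirms the conjecture, made in the introduction of that article, that the factor $84p'$ can be taken independent of $p$.
The duality argument given there turns \eqref{eq:main} into $\norm{f^{*}}_{L^{r}} \leq 10r\Csm\norm{S_{p}f}_{L^{r}}$ for $r\in[1,\infty)$.

The proof in \cite{Zor21} rests on H\"older continuity of the Fr\'echet derivative of $\abs{\cdot}^{p}$, and on two Bellman functions, of four and five variables, whose concavity is verified in three and five cases, respectively.
We use one function of two variables, do not differentiate the norm, and need no case analysis.
None of the results listed above enters the proof.
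Two observations make this possible.
First, the weight can be left out of the Bellman function: in any Banach space, the weighted and the unweighted inequality have the same best constant.
Second, a single variable that dominates both the maximal function and $\Csm S_{p}f$ can keep track of both of them.

The individual devices have precedents.
Expressions of the form $\gamma m+\abs{x}^{2}/m$ appear in Burkholder's proof of the opposite Davis inequality \cite{Bur02}, in its weighted version \cite{WZ21}, and, for $p=2$, as a part of the Bellman function in \cite{Zor21}.
Beiglb\"ock and Siorpaes \cite[Sections 4 and 5]{BS15} combine the maximal and the square function in one denominator.
Comparing $x+d$ with $x-d$, and disposing of the latter by Jensen's inequality, is a standard way to pass from smoothness to martingale type.
Finally, our treatment of the weight adapts Garsia's deduction of the $L^{r}$ inequalities from the $L^{1}$ inequality via the Garsia--Neveu lemma, see \cite{Gar73} and \cite[Section 6]{BS15}.
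In that argument, $(f^{*})^{r-1}$ plays the role of our $w^{*}$.

\subsection{Non-martingale version}
In \cite[Section 1.1]{Zor21}, the inequality is extended to a class of processes that comes from \cite[Theorem 3.1]{NV20}.
Our argument covers this extension, too.
Let $X$ be as in Theorem~\ref{thm:main}, let $g$ be an $X$-valued martingale, and let $f,\tilde{f}$ be adapted $X$-valued processes with
\begin{equation}
\label{eq:structure}
f_{n} = \tilde{f}_{n-1} + g_{n}-g_{n-1},
\qquad
\abs{\tilde{f}_{n}} \leq \abs{f_{n}},
\qquad n\geq 0.
\end{equation}
In particular, $f_{0}=g_{0}$; the normalization $f_{0}=0$ used in \cite{Zor21} is included by subtracting $g_{0}$ from $g$.
We will show that every weight $w$ satisfies
\begin{equation}
\label{eq:non-martingale}
\E(f^{*}w) \leq 10\,\Csm\, \E(S_{p}g\cdot w^{*}).
\end{equation}

\subsection{Outline of the article}
Section~\ref{sec:smooth} contains the only consequence of \eqref{eq:smooth} that we need.
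The case $w=1$ of Theorem~\ref{thm:main} is proved in Section~\ref{sec:Bellman}, and the general case in Section~\ref{sec:weight}.
The modifications required for \eqref{eq:non-martingale} are given at the end of Section~\ref{sec:weight}.

\section{A fact about uniformly smooth spaces}
\label{sec:smooth}
For $t,c\geq 0$, let $t\oplus c := (t^{p}+c^{p})^{1/p}$.
Since $s\mapsto s^{1/p}$ is concave and $s\mapsto s^{2/p}$ is convex, for fixed $c$,
\begin{align}
\label{eq:decreasing}
t &\mapsto (t\oplus c)-t &&\text{is nonincreasing,}\\
\label{eq:increasing}
t &\mapsto (t\oplus c)^{2}-t^{2} &&\text{is nondecreasing.}
\end{align}
The next lemma converts \eqref{eq:smooth} into an estimate for squares.
Working with squares for every $p$ is what removes the factor $p'$.

\begin{lemma}
\label{lem:squares}
Let $X$ be $(p,\Csm)$-smooth, $x,d\in X$, $m\geq\abs{x}$, and $r := m\oplus\Csm\abs{d}$.
Then,
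\[
\frac{\abs{x+d}^{2}+\abs{x-d}^{2}}{2} \leq \abs{x}^{2} + 2(r^{2}-m^{2}).
\]
\end{lemma}
\begin{proof}
Let $a=\abs{x+d}$, $b=\abs{x-d}$, and $c=\Csm\abs{d}$.
By convexity of $s\mapsto s^{p}$ and \eqref{eq:smooth}, we have $(a+b)/2\leq\abs{x}\oplus c$.
By the triangle inequality, we have $\abs{a-b}/2\leq\abs{d}\leq c$.
Therefore,
\[
\frac{a^{2}+b^{2}}{2} - \abs{x}^{2}
= \Bigl(\frac{a+b}{2}\Bigr)^{2} - \abs{x}^{2} + \Bigl(\frac{a-b}{2}\Bigr)^{2}
\leq \bigl((\abs{x}\oplus c)^{2}-\abs{x}^{2}\bigr) + c^{2}.
\]
The two summands on the right are the values of the function \eqref{eq:increasing} at $t=\abs{x}$ and at $t=0$.
Each is at most its value at $t=m$, which is $r^{2}-m^{2}$.
\end{proof}

\section{Bellman function for the maximal function}
\label{sec:Bellman}
Let $X$ be $(p,\Csm)$-smooth.
The goal of this section is the unweighted inequality
\begin{equation}
\label{eq:unweighted}
\E f^{*} \leq 10\,\Csm\,\E S_{p}f
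\end{equation}
for $X$-valued martingales.
For $x\in X$ and $m>0$, define
\[
U(x,m) := m + \frac{\abs{x}^{2}}{m}.
\]
This function satisfies the following one-step estimate.

\begin{proposition}
\label{prop:step}
Let $x,d\in X$, $m>0$, $\abs{x}\leq m$, and $r := m\oplus\Csm\abs{d}$.
Then,
\begin{equation}
\label{eq:step}
U(x+d,\, r\vee\abs{x+d})
\leq
U(x,m) + \frac{2\abs{x}}{m}\bigl(\abs{x}-\abs{x-d}\bigr) + 10(r-m).
\end{equation}
\end{proposition}

\begin{proof}[Proof of \eqref{eq:unweighted} assuming Proposition~\ref{prop:step}]
Let $d_{n}=f_{n}-f_{n-1}$, $S_{n}=(\sum_{k\leq n}\abs{d_{k}}^{p})^{1/p}$, and $f^{*}_{n}=\max_{k\leq n}\abs{f_{k}}$.
Fix $\epsilon>0$, and define a nondecreasing adapted process $(m_{n})$ by
\[
m_{0} := \epsilon+\Csm\abs{f_{0}},
\qquad
r_{n+1} := m_{n}\oplus\Csm\abs{d_{n+1}},
\qquad
m_{n+1} := r_{n+1}\vee\abs{f_{n+1}}.
\]
Since $\Csm S_{n+1} = \Csm S_{n}\oplus\Csm\abs{d_{n+1}}$, induction on $n$ gives
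\[
f^{*}_{n}\vee\Csm S_{n} \leq m_{n} \leq \epsilon+\Csm\sum_{k\leq n}\abs{d_{k}}.
\]
In particular, $U_{n} := U(f_{n},m_{n})$ lies between $m_{n}$ and $2m_{n}$ and is integrable.
Moreover, $r_{n+1}-m_{n}\leq\Csm(S_{n+1}-S_{n})$ by \eqref{eq:decreasing}.
Hence, Proposition~\ref{prop:step} with $(x,d,m)=(f_{n},d_{n+1},m_{n})$ yields
\[
U_{n+1} \leq U_{n} + \frac{2\abs{f_{n}}}{m_{n}}\bigl(\abs{f_{n}}-\abs{f_{n}-d_{n+1}}\bigr) + 10\Csm(S_{n+1}-S_{n}).
\]
The middle term has nonpositive expectation, because $\abs{f_{n}}/m_{n}\in[0,1]$ is $\calF_{n}$-measurable and, by Jensen's inequality,
\[
\E\bigl(\abs{f_{n}-d_{n+1}} \,\big|\, \calF_{n}\bigr) \geq \abs{\E(f_{n}-d_{n+1}|\calF_{n})} = \abs{f_{n}}.
\]
Summing over $n<N$ and using $U_{0}\leq 2\epsilon+2\Csm S_{0}$, we get
\[
\E f^{*}_{N} \leq \E U_{N} \leq \E U_{0} + 10\Csm\E(S_{N}-S_{0}) \leq 2\epsilon + 10\Csm\E S_{N}.
\]
Now let $\epsilon\to 0$ and $N\to\infty$.
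\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
By Lemma~\ref{lem:squares} and $m\leq r$,
\begin{equation}
\label{eq:symmetric}
\frac{U(x+d,r)+U(x-d,r)}{2}
\leq r + \frac{\abs{x}^{2}}{r} + 2\,\frac{r+m}{r}\,(r-m)
\leq U(x,m) + 5(r-m).
\end{equation}
Let $\theta=\abs{x}/m\in[0,1]$.
From $(\abs{x-d}-\theta r)^{2}\geq 0$ and $m\leq r$, we obtain
\[
U(x-d,r)
\geq 2\theta\abs{x-d} + (1-\theta^{2})m
= U(x,m) - 2\theta\bigl(\abs{x}-\abs{x-d}\bigr).
\]
Subtracting this from twice \eqref{eq:symmetric}, we see that $U(x+d,r)$ is bounded by the right-hand side of \eqref{eq:step}.
Finally, $U(y,r\vee\abs{y})\leq U(y,r)$ for every $y\in X$, since $2\abs{y}\leq r+\abs{y}^{2}/r$.
\end{proof}

\section{Inserting the weight}
\label{sec:weight}
Theorem~\ref{thm:main} follows from \eqref{eq:unweighted} and the next statement, in which smoothness plays no role.

\begin{proposition}
\label{prop:weight}
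Let $X$ be a Banach space and $K<\infty$.
Suppose that $\E h^{*}\leq K\,\E S_{p}h$ for all $X$-valued martingales $h$, with respect to all filtrations.
Then, for every $X$-valued martingale $f$ and every weight $w$,
\[
\E(f^{*}w) \leq K\,\E(S_{p}f\cdot w^{*}).
\]
\end{proposition}
\begin{proof}
Truncating $w$ does not increase $w^{*}$, so by monotone convergence we may assume that $w$ is bounded.
Let
\[
w_{n} := \E(w|\calF_{n}),
\qquad
w^{*}_{n} := \max_{0\leq k\leq n}w_{k},
\qquad
v_{n} := w^{*}_{n}-w^{*}_{n-1}\geq 0.
\]
Then $w_{n}\leq\sum_{k\leq n}v_{k}$ and $\sum_{k\geq 0}v_{k}=w^{*}$.
The increments $f^{*}_{n}-f^{*}_{n-1}$ are nonnegative and $\calF_{n}$-measurable.
Conditioning and changing the order of summation, we obtain
\begin{equation}
\label{eq:by-parts}
\E(f^{*}w)
= \sum_{n\geq 0}\E\bigl((f^{*}_{n}-f^{*}_{n-1})w_{n}\bigr)
\leq \sum_{k\geq 0}\E\bigl(v_{k}(f^{*}-f^{*}_{k-1})\bigr).
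\end{equation}
Fix $k$.
Since $v_{k}$ is bounded and $\calF_{k}$-measurable, the process $h_{n} := v_{k}(f_{k+n}-f_{k-1})$, $n\geq 0$, is a martingale with respect to $(\calF_{k+n})_{n\geq 0}$.
We have $v_{k}(f^{*}-f^{*}_{k-1})\leq h^{*}$ by the triangle inequality, and $S_{p}h\leq v_{k}S_{p}f$.
By the hypothesis, the $k$-th term on the right-hand side of \eqref{eq:by-parts} is therefore at most $K\,\E(v_{k}S_{p}f)$.
Summation over $k$ finishes the proof.
\end{proof}

\begin{remark}
By Proposition~\ref{prop:weight}, any constant in the unweighted inequality is also valid with weights.
For instance, real martingales with $f_{0}=0$ satisfy $\E f^{*}\leq\sqrt{10}\,\E S_{2}f$ \cite[II.2.8]{Gar73}.
The restriction $f_{0}=0$ is removed by passing to $(0,\sigma f_{0},\sigma f_{1},\dotsc)$ with an independent random sign $\sigma$.
Hence, the constant $16(\sqrt{2}+1)$ in \cite{Ose17} can be lowered to $\sqrt{10}$.
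\end{remark}

\begin{proof}[Proof of \eqref{eq:non-martingale}]
Let $d_{n}=g_{n}-g_{n-1}$.
For $w=1$, we repeat the proof of \eqref{eq:unweighted} with these $d_{n}$, applying Proposition~\ref{prop:step} with $x=\tilde{f}_{n}$.
This is possible because $\tilde{f}_{n}+d_{n+1}=f_{n+1}$, $\abs{\tilde{f}_{n}}\leq\abs{f_{n}}\leq m_{n}$, and $U(\tilde{f}_{n},m_{n})\leq U(f_{n},m_{n})$.

For a general weight, which we may again take to be bounded, \eqref{eq:by-parts} remains valid, since it only requires $f$ to be adapted.
Fix $k$, let $b=f^{*}_{k-1}$, and define
\[
\tilde{h}_{n} := \bigl(1-b/\abs{\tilde{f}_{n}}\bigr)_{+}\tilde{f}_{n}
\quad (n\geq k-1),
\qquad
h_{n} := \tilde{h}_{n-1}+d_{n}
\quad (n\geq k),
\]
where $\tilde{h}_{n}=0$ if $\tilde{f}_{n}=0$.
Then $\tilde{h}_{k-1}=0$.
For $n\geq k$, we have $\abs{f_{n}-h_{n}}=\abs{\tilde{f}_{n-1}-\tilde{h}_{n-1}}\leq b$, and consequently
\[
\abs{\tilde{h}_{n}} = (\abs{\tilde{f}_{n}}-b)_{+} \leq (\abs{f_{n}}-b)_{+} \leq \abs{h_{n}}.
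\]
Thus, with time starting at $k$, the processes $v_{k}h_{n}$, $v_{k}\tilde{h}_{n}$ and the martingale $v_{k}(g_{n}-g_{k-1})$ satisfy \eqref{eq:structure}, and $f^{*}-b\leq\sup_{n\geq k}\abs{h_{n}}$.
The case $w=1$ now gives
\[
\E\bigl(v_{k}(f^{*}-f^{*}_{k-1})\bigr) \leq 10\,\Csm\,\E(v_{k}S_{p}g).
\]
Inserting this into \eqref{eq:by-parts}, we obtain \eqref{eq:non-martingale}.
\end{proof}

\end{document}
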